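# A short proof that poor man's modal dependence logic is NEXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohmann and Vollmer proved that satisfiability for modal dependence logic remains NEXPTIME-complete without disjunction. We give a short new proof. An ordinary disjunction-free modal formula can list the satisfying assignments of any CNF. We use it to list the edges of a succinctly given graph, and three dependence atoms then say that the graph is 4-colourable. The same listing formula also gives short proofs of Lohmann and Vollmer's $\Sigma_2^p$ and $\Sigma_3^p$ lower bounds, the latter with arity 2 in place of 3.

## 1. Known results and what is new

Modal dependence logic (MDL) was introduced by Väänänen [11], and Sevenster [10] proved that its satisfiability problem is NEXPTIME-complete. Let MDL-SAT$(M)$ be the satisfiability problem for formulas that use only operators from a set
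$$M\subseteq\{\Box,\Diamond,\wedge,\vee,\sqcup,\neg,\top,\bot,\mathrm{dep}\}.$$
Here $\neg$ is atomic negation and $\sqcup$ is classical disjunction. The main theorem of Lohmann and Vollmer is the following.

**Theorem 1** ([7, Theorem 3.5]). *If $\{\Box,\Diamond,\wedge,\neg,\mathrm{dep}\}\subseteq M$, then MDL-SAT$(M)$ is NEXPTIME-complete.*

Their proof is the only one I know of. It reduces from dependency quantified Boolean formulas (DQBF) [9]. Their formula generates a tree of all assignments, marks violated clauses using dependence atoms, and uses diamonds to select a team that encodes Skolem functions. The difficulty is that a model may have worlds outside the intended tree. They therefore unravel, truncate and prune the model, and then move the selected team into the tree by a minimal-counterexample exchange argument. Their upper bound combines Sevenster's theorem with a normal form for $\sqcup$.

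**What is new.** We prove Theorem 1 in full by a different reduction.

- Clauses are handled without dependence atoms, by a lemma of ordinary modal logic (Lemma 2).
- No dependence atom lies under a diamond. Extra worlds are then harmless, and the hardness proof reads a colouring directly from any model. No unravelling, truncation, pruning or exchange argument is needed.
- The conclusion is stronger. Hardness holds with just **three** dependence atoms, whereas [7] uses one for each clause and each existential variable.

The lower bound is in Sections 3 and 4, and a direct proof of the upper bound is in Section 5. Section 6 gives two by-products and is not needed for Theorem 1.

We use one external result. A Boolean circuit $E$ with $2k$ inputs describes the graph on $\{0,1\}^k$ whose edges are the pairs $(a,b)$ with $E(a,b)=1$.

**Fact** (Papadimitriou and Yannakakis [8]). *Deciding whether the graph described by a given circuit is 3-colourable is NEXPTIME-complete.*

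This replaces the appeal to DQBF in [7]. It is at least as basic a starting point: Chen et al. [2] derive the hardness of DQBF from it.

**Credit for ingredients.** The branching pattern in Lemma 2 is that of Hemaspaandra's formula $\phi_{\mathit{exp}}$ [6], which [7] also uses. Worlds without successors are the source of hardness in Donini et al. [3]. Durand et al. [4] express colourability with dependence atoms in the model-checking problem, where the team is given explicitly. Filtration is a standard tool of modal logic [1].

## 2. Definitions

A *model* consists of a set of worlds, an accessibility relation $R$, and a truth assignment at each world. A *team* $T$ is a set of worlds. Write $R^d[T]$ for the set of worlds reachable from $T$ in exactly $d$ steps, and $R^d[r]$ when $T=\{r\}$. The semantics is that of [7].

| $T$ satisfies | if and only if |
|---|---|
| a literal $p$ or $\neg p$ | the literal is true at every world of $T$ |
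| $\mathrm{dep}(p_1,\dots,p_k;q)$ | any two worlds of $T$ that agree on $p_1,\dots,p_k$ agree on $q$ |
| $\top$ | always |
| $\bot$, or $\neg\mathrm{dep}(\dots)$ | $T=\emptyset$ |
| $\alpha\wedge\beta$ | $T\models\alpha$ and $T\models\beta$ |
| $\alpha\sqcup\beta$ | $T\models\alpha$ or $T\models\beta$ |
| $\alpha\vee\beta$ | $T=T_1\cup T_2$ for some $T_1\models\alpha$ and $T_2\models\beta$ |
| $\Box\alpha$ | $R[T]\models\alpha$ |
| $\Diamond\alpha$ | some team $T'\models\alpha$ contains a successor of every world of $T$ |

The *arity* of the dependence atom above is $k$. A formula is *satisfiable* if a nonempty team in some model satisfies it.

Call a formula *plain* if it is built from literals using $\wedge,\Box,\Diamond$. By an immediate induction, a team satisfies a plain formula if and only if each of its worlds does so in the ordinary Kripke sense. We therefore reason about plain formulas one world at a time.

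## 3. Listing the satisfying assignments of a CNF

The idea is to branch over all assignments, and then let each assignment walk on by one step for each successive clause that it satisfies. Only the satisfying assignments are forced to reach the end.

**Lemma 2.** *Let $F=C_1\wedge\dots\wedge C_m$ be a CNF over $x_1,\dots,x_n$, and let $d=n+m$. One can compute in polynomial time a plain formula $\Gamma_F$ over $x_1,\dots,x_n$ with the following properties.*

*(a) If $\Gamma_F$ holds at a world $r$ of any model, then every satisfying assignment of $F$ occurs in $R^d[r]$.*

*(b) In some model, $\Gamma_F$ holds at a world $r$ such that only satisfying assignments of $F$ occur in $R^d[r]$.*

*Proof.* For each literal $\ell\in\{x_i,\neg x_i\}$, put
$$\theta_\ell=\Box^m\ell\ \wedge\bigwedge_{j:\ \ell\in C_j}\Box^{j-1}\Diamond\ell,\qquad\quad \gamma_\ell=\Box^{i-1}\Diamond\Box^{n-i}\theta_\ell .$$
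Let $\Gamma_F=\bigwedge_{i=1}^n(\gamma_{x_i}\wedge\gamma_{\neg x_i})$.

(a) Let $\ell_1,\dots,\ell_n$ be the literals made true by a satisfying assignment. Walk $n$ steps from $r$, using $\gamma_{\ell_i}$ at step $i$ to move to a successor that satisfies $\Box^{n-i}\theta_{\ell_i}$. The world $s$ reached in this way satisfies every $\theta_{\ell_i}$.

Each clause $C_j$ contains some $\ell_i$, so every world $j-1$ steps from $s$ has a successor. Hence the walk can be continued for $m$ more steps. Its endpoint satisfies every $\ell_i$, because $s$ satisfies $\Box^m\ell_i$.

(b) Take the complete binary tree of depth $n$ with root $r$, in which step $i$ chooses the value of $x_i$. Its leaves are the assignments. To each leaf $a$ attach a path of $h$ further steps, where $h\le m$ is largest such that $a$ satisfies $C_1,\dots,C_h$. Label the leaf and its whole path with $a$, and label the inner nodes of the tree arbitrarily. Only satisfying assignments reach depth $d$.

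Suppose that $\ell$ is true under $a$. Then $\ell$ holds along the whole path from $a$. If $\ell\in C_j$, that path does not end after exactly $j-1$ steps, since $a$ satisfies $C_j$. So $\theta_\ell$ holds at $a$. Finally, for $\ell\in\{x_i,\neg x_i\}$, every node of depth $i-1$ has a child all of whose leaves make $\ell$ true. Thus $\gamma_\ell$ holds at $r$. ∎

## 4. The lower bound

We reduce from 4-colourability of the graph $G$ described by a circuit $E$ with $2k$ inputs. This problem is NEXPTIME-hard by the Fact. Indeed, using one more bit per vertex, we can add an independent set of new vertices joined to all the old ones. The new graph is 4-colourable if and only if the old one is 3-colourable.

Let $u,v,w$ be $k$-tuples of variables, and let $z$ be a variable. Represent each edge $(a,b)$ of $G$ by two *rows*, one for each endpoint:
$$(u,v,w,z)=(a,b,a,0)\qquad\text{and}\qquad(u,v,w,z)=(a,b,b,1).$$
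From $E$ we get a polynomial-size circuit that recognises the rows. Introduce a variable for each gate, and write clauses saying that every gate is evaluated correctly and that the output is 1. This gives a CNF $F$ whose satisfying assignments, restricted to $(u,v,w,z)$, are exactly the rows.

Take $\Gamma_F$ and $d$ from Lemma 2. With two new variables $c_1,c_2$ for the colour, put
$$\boxed{\ \Phi=\Gamma_F\ \wedge\ \Box^d\bigl(\mathrm{dep}(w;c_1)\wedge\mathrm{dep}(w;c_2)\wedge\mathrm{dep}(u,v,c_1,c_2;z)\bigr).\ }$$
This formula is computable in polynomial time and uses only $\Box,\Diamond,\wedge,\neg,\mathrm{dep}$. We show that it is satisfiable if and only if $G$ is 4-colourable.

**From a colouring to a model.** Let $\chi:\{0,1\}^k\to\{0,1\}^2$ be a proper colouring. In the model of Lemma 2(b), set $(c_1,c_2)=\chi(w)$ at every world. This does not affect $\Gamma_F$, and it makes the first two atoms true in $R^d[r]$.

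Two worlds of $R^d[r]$ that agree on $u,v$ and differ on $z$ carry the two rows of one edge, so they differ on $(c_1,c_2)$. Hence the third atom holds too, and $\{r\}\models\Phi$.

**From a model to a colouring.** Let $T\models\Phi$ with $T\ne\emptyset$. By the first two atoms, there is a function $\chi:\{0,1\}^k\to\{0,1\}^2$ such that $(c_1,c_2)=\chi(w)$ throughout $R^d[T]$.

Let $(a,b)$ be an edge. By Lemma 2(a), applied to any $r\in T$, both of its rows occur at worlds of $R^d[T]$. These two worlds agree on $u,v$ and differ on $z$. By the third atom they differ on $(c_1,c_2)$, so $\chi(a)\ne\chi(b)$. ∎

## 5. The upper bound

Let $\varphi$ be any formula, with all operators allowed. Unfolding the semantics, $\varphi$ holds in a nonempty team of a model if and only if the model has a *witness*. A witness first replaces each $\alpha\sqcup\beta$ by one of its two sides. It then assigns a team $T_\psi$ to each remaining subformula occurrence $\psi$, with a nonempty team for the whole formula, such that:

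- $T_\psi\models\psi$ if $\psi$ is a literal, a constant, or a possibly negated dependence atom;
- $T_{\alpha\wedge\beta}=T_\alpha=T_\beta$, and $T_{\alpha\vee\beta}=T_\alpha\cup T_\beta$;
- every world of $T_{\Diamond\alpha}$ has a successor in $T_\alpha$;
- $R[T_{\Box\alpha}]=T_\alpha$.

Given a witness, identify two worlds if they agree on the variables of $\varphi$ and belong to the same teams $T_\psi$. There are at most $2^{2|\varphi|}$ classes. Draw an edge from one class to another whenever some member of the first has a successor in the second.

The images of the teams form a witness in this quotient. The first condition depends only on which assignments occur in a team. The second and third are preserved under taking images. The fourth is preserved because $T_{\Box\alpha}$ is a union of classes, so the edges leaving its image are exactly the images of the edges leaving it.

It therefore suffices to guess a model with at most $2^{2|\varphi|}$ worlds together with a witness, and to check the four conditions. This takes time $2^{O(|\varphi|)}$, which completes the proof of Theorem 1. ∎

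## 6. Two by-products

The listing formula also yields the other two hardness theorems of [7]. Both reductions start from the standard complete problems for the polynomial hierarchy [12].

**Proposition 3** (the lower bound of [7, Theorem 3.4]). *Satisfiability is $\Sigma_2^p$-hard for each of the operator sets $\{\Box,\Diamond,\wedge,\sqcup,\bot\}$ and $\{\Box,\Diamond,\wedge,\sqcup,\neg\}$.*

*Proof.* Given a CNF $F$ over $x_1,\dots,x_n$ and a number $e\le n$, it is $\Sigma_2^p$-hard to decide whether some $b\in\{0,1\}^e$ is a prefix of no satisfying assignment.

In $\Gamma_F$, replace $\gamma_{x_i}\wedge\gamma_{\neg x_i}$ by $\gamma_{x_i}\sqcup\gamma_{\neg x_i}$ for each $i\le e$. Replace every literal by a single variable $t$. Then add the conjunct $\Box^d\bot$ or $\Box^d\neg t$, respectively. The result is satisfiable if and only if some choice $b\in\{0,1\}^e$ of disjuncts gives a satisfiable formula $\Psi_b$.

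If a satisfying assignment of $F$ begins with $b$, the walk in Lemma 2(a) reaches a world at depth $d$ where $t$ holds. So $\Psi_b$ is unsatisfiable. Otherwise, take the model in Lemma 2(b), keep only the branches that begin with $b$, and make $t$ true everywhere. The retained formulas $\gamma_\ell$ still hold at the root, and there is no world at depth $d$. So $\Psi_b$ is satisfiable. ∎

The next statement is proved in [7, Theorem 3.9] with arity 3 in place of 2.

**Proposition 4.** *Satisfiability for $\{\Box,\Diamond,\wedge,\neg,\mathrm{dep}\}$ is $\Sigma_3^p$-hard even if all dependence atoms have arity at most 2.*

*Proof.* It is $\Sigma_3^p$-hard to decide sentences $\exists p\,\forall q\,\exists y\,H$, where $p,q,y$ are tuples and $H$ is a circuit of fan-in at most 2. Introduce a variable for each gate $g$. Let $\mathrm{in}(g)$ list the inputs of $g$, and let $o$ be the output gate.

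Let $F$ be a CNF over all input and gate variables saying that every gate is evaluated correctly. Let $F'$ be the single clause $o$, regarded as a CNF over $q,o$. With the corresponding depths $d,d'$ from Lemma 2, consider
$$\Diamond^{d'}\Gamma_F\ \wedge\ \Diamond^{d}\Bigl(\Gamma_{F'}\wedge\Box^{d'}\bigwedge_i\mathrm{dep}(\,;p_i)\Bigr)\ \wedge\ \Box^{d+d'}\bigwedge_g\mathrm{dep}(\mathrm{in}(g);g).$$

Suppose that a nonempty team $T$ satisfies this formula, and let $U=R^{d+d'}[T]$. By the first conjunct, $U$ contains the correct evaluation of $H$ on every input. By the third conjunct and induction along the circuit, worlds of $U$ with the same input agree on all gates. So every world of $U$ evaluates $H$ correctly. By the second conjunct, some subset of $U$ has constant $p$ and contains, for each value of $q$, a world with that value and $o=1$. Hence the sentence is true.

Conversely, suppose that the sentence is true. Take disjoint copies of the models of Lemma 2(b) for $F$ and $F'$. At each world of depth $d'$ in the second model, assign one fixed winning value to $p$, a winning response to $y$, and the correct values to the gates. This is consistent with $o=1$. Join a new root to the two old roots by paths of lengths $d'$ and $d$, respectively. The first two conjuncts hold at the new root by construction. The third holds because every world at depth $d+d'$ evaluates $H$ correctly. ∎

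For the validity and entailment problems of these logics, which are not treated here, see Hannula [5].
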